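\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Flow equivalence of synchronizing subshifts]
{A relative classification of synchronizing subshifts up to flow equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Franks' classification of irreducible topological Markov shifts
to all synchronizing subshifts, sofic or not, relative to a neighborhood
of the derived shift. Once two such neighborhoods are identified, a finitely
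generated abelian group with marked elements and a determinant form the
complete obstruction to extending the identification to a flow equivalence.
We determine the range of this invariant and relate it to the K-theory of
the Fischer cover. For the subshifts having the same gaps as Matsumoto's
context free shifts $Z_N$, we obtain an absolute classification by the
$K_0$-group of the associated $C^*$-algebra and a regularized
Parry--Sullivan number. The K-groups alone do not suffice.
\end{abstract}

\keywords{Subshift, synchronizing word, flow equivalence, K-theory, Cuntz splice.}
\subjclass{Primary 37B10; Secondary 46L80, 46L35}
\maketitle

\section{Introduction}

A subshift over a finite alphabet $\Sigma$ is a closed subset $X$ of
$\Sigma^{\Z}$ that is invariant under the shift $\sigma$ (cf.\ \cite{LM}).
Two subshifts are flow equivalent if there is a homeomorphism between their
suspensions that preserves the oriented flow lines. For the topological
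Markov shift of a nonnegative matrix $A$, the number $\det(1-A)$ and the
group $\Coker(1-A)$ are invariants of flow equivalence (\cite{PS}, \cite{BF}).
Franks \cite{Fr} has proved that they classify the infinite irreducible
topological Markov shifts. The reducible case is due to Huang and Boyle
(\cite{Bo}, \cite{BH}).

Matsumoto has extended the group to all subshifts, as the K-theory of the
associated $C^*$-algebra $\OO_X$, and has proved its invariance under flow
equivalence (\cite{Ma1}, \cite{Ma2}). In \cite{Ma3} he has used it to
distinguish a sequence $Z_N$, $N\in\mathbb N$, of nonsofic subshifts with
context free languages. Related one-counter shifts are studied in \cite{KM}
and \cite{Kr2}, and a categorical invariant is given in \cite{CS}.
It is natural to ask how much of the converse, that is, of Franks' theorem,
holds beyond the Markov case. Boyle, Carlsen and Eilers \cite{BCE2} have
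reduced the problem for sofic shifts of almost finite type to Franks'
invariants and a problem on the multiplicity set of the Fischer cover.
They have solved the latter for the shifts of point extension type.
Rasmussen \cite{Ra} has classified the nonsofic $S$-gap shifts.

In this paper we treat all synchronizing subshifts. A word $w$ of $X$ is
{\it synchronizing} if $uwv$ is admissible whenever $uw$ and $wv$ are, and
$X$ is synchronizing if it is irreducible and has such a word. The
irreducible sofic shifts, the subshifts with specification (\cite{Be}) and
the subshifts $Z_N$ are synchronizing. The points that contain no
synchronizing word form the {\it derived shift} $\partial X$ (\cite{Th}),
which is empty exactly when $X$ is of finite type. There are uncountably
many flow equivalence classes of synchronizing subshifts, so finite
algebraic data cannot classify them. We will show that such data classify
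everything outside an arbitrarily small neighborhood of $\partial X$.

Let $I,\Gamma,O$ be disjoint finite alphabets. A {\it gap system} is a
nonempty set $\LL\subset I\Gamma^*O$ in which every symbol of $I\cup O$
occurs in infinitely many words. Nothing else is assumed about $\LL$.
We call its words {\it gaps}, the elements of $I$ {\it entrances} and those
of $O$ {\it exits}. A {\it frame} for $\LL$ is a finite directed graph with
vertex set $O\sqcup S\sqcup I$ in which no edge leaves $I$. We put
$W=O\sqcup S$ and identify the frame with its $W\times(W\sqcup I)$ adjacency
matrix $A$. Label the edges by distinct new symbols, and add for each gap
$iwo$ an edge from $i$ to $o$ labeled by the word $iwo$. Let $X(\LL,A)$ be
the closure of the set of label sequences of biinfinite paths. The frame is
{\it irreducible} if the enlarged graph is strongly connected. Up to flow
equivalence, every synchronizing subshift not of finite type has this form,
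with the gaps in any prescribed neighborhood of $\partial X$.

We define
\begin{align}
G(A)&=\Bigl\langle\, [q],\ q\in W\sqcup I \ \Bigm|\
 [p]=\sum_q A(p,q)[q],\ p\in W\,\Bigr\rangle,\\
\Delta_A(F)&=\det(1-A_{WW}-A_{WI}F).
\end{align}
Here $G(A)$ is an abelian group, and $F=(x_{io})$ is an $I\times O$ matrix
of variables, extended by zero columns to an $I\times W$ matrix. The
elements $[v]$, $v\in I\cup O$, are called the {\it marks}. Two frames $A,A'$
{\it have the same invariant} if $\Delta_A=\Delta_{A'}$ and there is an
isomorphism $G(A)\to G(A')$ that preserves each mark. We will prove

\begin{thm}[Theorems 4.5, 4.7, 5.3 and 6.4, Corollary 4.6]
Let $A,A'$ be irreducible frames for a gap system $\LL$.
\begin{enumerate}
\item
There is a flow equivalence from $X(\LL,A)$ to $X(\LL,A')$ that fixes all
but finitely many gaps if and only if $A$ and $A'$ have the same invariant.
Every finitely generated abelian group of rank at least $|I|$ occurs, with
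arbitrary marks, and the marked group determines $\Delta_A$ up to sign.
\item
Two synchronizing subshifts not of finite type are flow equivalent if and
only if they have sections with a local isomorphism along the derived shifts
that yields two frames with the same invariant.
\item
Suppose that the graph $C^*$-algebras of the Fischer covers of $X(\LL,A)$
and $X(\LL,A')$ have trivial $K_1$-groups, and that an isomorphism of their
$K_0$-groups preserves the classes of the exits and of the vertices inside
the gaps. Then $X(\LL,A)$ is flow equivalent to $X(\LL,A')$ or to its
Cuntz splice.
\item
Let $\LL$ be the gap system of the subshifts $Z_N$, and let $\delta(A)$ be
the coefficient of $\det F$ in $\Delta_A$. Then $X=X(\LL,A)$ and
$X'=X(\LL,A')$ are flow equivalent if and only if
$$
K_0(\OO_X)\cong K_0(\OO_{X'})\qquad\text{and}\qquad\delta(A)=\delta(A').
$$
\end{enumerate}
\end{thm}

If one allows $\LL$ to be empty, (i) becomes the statement of Franks'
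theorem. Part (ii) reduces the classification of synchronizing subshifts to
a local problem at the derived shift. We do not solve that local problem in
general. Part (iv) is a case where no local data remain. It also gives a
subshift that has the K-groups of $Z_N$ and is not flow equivalent to $Z_N$.

The row and column moves of Section 4 come from \cite{Fr} and \cite{Bo}.
Lemma 4.2 is a version, for frames, of Boyle's positive factorization
theorem; we give a direct proof because further moves have to be added in
Sections 5 and 6. The use of beams in Section 3 follows Krieger \cite{Kr1}
(cf.\ \cite[Section 7.5]{LM}, \cite{Bo}). The Cuntz splice is the one used
by R{\o}rdam \cite{Ro}. S{\o}rensen \cite{So} has classified graphs with
finitely many vertices and infinitely many edges by moves, when their
$C^*$-algebras are simple. There the edges may be permuted freely and the
determinant plays no role, whereas here they carry the gaps.

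\section{Synchronizing subshifts and the frames associated with them}

We regard a point of the suspension $SX$ as a tiling of the line by unit
intervals that are labeled by the symbols of a point of $X$. A {\it section}
of $X$ is a clopen set $C$ that every point enters within a bounded positive
time. We write $X_C$ for the first return map to $C$, regarded as a subshift.
It is synchronizing, or of finite type, exactly when $X$ is. We use the
following results of Parry and Sullivan (\cite{PS}; see
\cite[Section 4]{BCE1} for the first).
\begin{enumerate}
\item
Every flow equivalence $SX\to SY$ is isotopic to one induced by a conjugacy
$\varphi:X_C\to Y_D$ of sections, and every such conjugacy induces a flow
equivalence.
\item
Flow equivalent edge shifts have the same number $\det(1-A)$.
\end{enumerate}
Suppose that distinct occurrences in $X$ of the words of a finite list never
overlap. Replacing each of these words by a new symbol amounts to passing to
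a section. Hence it gives a flow equivalence, which is isometric away from
the replaced words. We call this {\it contracting} the words.

For sequences $x,y$, let $[x,y]$ be the sequence that agrees with $x$ on
$(-\infty,-1]$ and with $y$ on $[0,\infty)$. A clopen set $R\subset X$ is a
{\it rectangle} if $[x,y]\in R$ for all $x,y\in R$. The cylinder
$\{x\mid x_{[-m,m]}=w\}$ of radius $m$ is a rectangle if and only if $w$ is
synchronizing. Thus $X\setminus\partial X$ is the union of the rectangles.

\begin{lem}
Let $\varphi:X_C\to Y_D$ be a conjugacy. There is $r$ such that the past
$\varphi(x)_{(-\infty,-1]}$ depends only on $x_{(-\infty,r]}$ and the future
$\varphi(x)_{[0,\infty)}$ depends only on $x_{[-r,\infty)}$. If a cylinder
in $C$ of radius at least $r$ is a rectangle, so is its image. Hence
$\varphi(C\cap\partial X)=D\cap\partial Y$.
\end{lem}
\begin{proof}
Choose $r$ such that $x_{[-r,r]}$ determines whether $x\in C$ and, in that
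case, the word read by $\varphi(x)$ until its return to $D$. The sequence
$\varphi(x)$ is the concatenation of these words along the orbit of $x$.
This gives the first assertion. On a rectangle as in the statement we then
have $\varphi[x,y]=[\varphi x,\varphi y]$. The same holds for $\varphi^{-1}$.
\end{proof}

We refer to the assignment of words in this proof as the {\it local rule}
of $\varphi$.

Let $A,A'$ be frames for $\LL$. A flow equivalence $h$ from $X(\LL,A)$ to
$X(\LL,A')$ {\it fixes} a gap $iwo$, with $w$ nonempty, if $h$ and $h^{-1}$
map the interval labeled $w$ in each occurrence of $iwo$ isometrically onto
the interval labeled $w$ in an occurrence of $iwo$. We write $A\approx A'$
if some $h$ fixes all but finitely many gaps. By continuity, such an $h$ is
the identity on the points that lie in $\Gamma^{\Z}$.

Let $\LL_0\subset\LL$ be cofinite, and let $F_0(i,o)$ be the number of gaps
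from $i$ to $o$ in $\LL\setminus\LL_0$. Adding $A_{WI}F_0$ to $A_{WW}$ gives
a frame $A_0$ for $\LL_0$. We say that $A_0$ is obtained by {\it absorbing}
these gaps. We call a frame {\it connected} if its own edges give a nonempty
path from each vertex of $W$ to each vertex of $W\sqcup I$.

\begin{lem}
There is a flow equivalence from $X(\LL,A)$ to $X(\LL_0,A_0)$ that is
isometric on the gaps of $\LL_0$. Two frames $A,A'$ have the same invariant
if and only if $A_0,A_0'$ do. If $A$ is irreducible and sufficiently many
gaps are absorbed, then $A_0$ is connected.
\end{lem}
\begin{proof}
Contract the words $e\,iwo$, where $iwo\notin\LL_0$ and $e$ is an edge
ending at $i$. The assignment $[i]\mapsto[i]-\sum_oF_0(i,o)[o]$ and
$[p]\mapsto[p]$, $p\in W$, is an isomorphism $G(A_0)\to G(A)$, and
$\Delta_{A_0}(F)=\Delta_A(F+F_0)$. For the last assertion it suffices to
absorb one gap for each pair $(i,o)$ that has a gap.
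\end{proof}

Let $X,Y$ be synchronizing subshifts that are not of finite type. A
{\it local isomorphism} from $X$ to $Y$ is a homeomorphism $\varphi:U\to V$
between clopen neighborhoods of $\partial X$ and $\partial Y$ such that
\begin{enumerate}
\item
$\varphi(\partial X)=\partial Y$, and $\varphi\sigma=\sigma\varphi$ near
$\partial X$;
\item
if a cylinder of sufficiently large radius in $U$ or $V$ is a rectangle,
then so is its image under $\varphi$ or $\varphi^{-1}$ respectively.
\end{enumerate}
By Lemma 2.1, a conjugacy is a local isomorphism.

\begin{prop}
A local isomorphism $\varphi$ yields, for each sufficiently small clopen
neighborhood $\mathcal N$ of $\partial X$, a gap system $\LL$ describing the
long orbit segments in $\mathcal N$, irreducible frames $A,A'$, and flow
equivalences from $X$ to $X(\LL,A)$ and from $Y$ to $X(\LL,A')$. Under these,
$\varphi|_{\partial X}$ becomes the identity map of a subset of
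$\Gamma^{\Z}$. If $\varphi$ is the restriction of a conjugacy, then
$A\approx A'$.
\end{prop}
\begin{proof}
Take $\mathcal N\ne X$ so small that $\mathcal N$ and
$\sigma^{\pm1}\mathcal N$ lie in $U$ and
$\varphi\sigma^{\pm1}=\sigma^{\pm1}\varphi$ on $\mathcal N$. Then $\varphi$
maps the maximal orbit segments in $\mathcal N$ onto those in
$\varphi(\mathcal N)$. The sets
$\mathcal N_-=\mathcal N\setminus\sigma\mathcal N$ and
$\mathcal N_+=\mathcal N\setminus\sigma^{-1}\mathcal N$ of their first and
last points are compact and disjoint from $\partial X$. Choose $m$ so large
that $x_{[-m,m]}$ determines $\varphi(x)_0$, that
$\mathcal N,\mathcal N_-,\mathcal N_+$ are unions of cylinders of radius $m$,
and that the cylinders in $\mathcal N_\pm$ and their images are rectangles.

Recode $x\in X$ by writing the symbol $(x_{[n-m,n+m]})$ at each $n$ with
$\sigma^nx\in\mathcal N$. Recode $y\in Y$ by writing the corresponding
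symbol of $\varphi^{-1}\sigma^ny$ at each $n$ with
$\sigma^ny\in\varphi(\mathcal N)$. The other symbols are kept. We obtain
conjugacies $x\mapsto\tilde x$ and $y\mapsto\tilde y$ onto subshifts
$\tilde X,\tilde Y$, given by block maps of some radius $l$. Let
$\Sigma_-,\Sigma_+,\Sigma_0$ be the sets of symbols of $\mathcal N_-$,
$\mathcal N_+$ and $\mathcal N\setminus(\mathcal N_-\cup\mathcal N_+)$.
Then $\tilde X$ and $\tilde Y$ have the same words $awa'$ with
$a\in\Sigma_-$, $a'\in\Sigma_+$ and $w$ a nonempty word over $\Sigma_0$.

We claim that, for some $k$, every word of length $k$ of $\tilde X$ or
$\tilde Y$ that is not in $\Sigma_0^k$ is synchronizing. The argument is
the same for both, and we give it for $\tilde Y$. Since
$\partial\tilde Y\subset\Sigma_0^{\Z}$, compactness gives $k_0$ such that a
word of length $2k_0+1$ is synchronizing if its central symbol is not in
$\Sigma_0$. Next, suppose that $\tilde y,\tilde y'$ agree on $[0,2l]$ and
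$\tilde y_0\in\Sigma_-$. Then $y,y'$ lie in one rectangle and agree on
$[0,2l]$. The point $[y,y']$ of $Y$ is therefore recoded to a sequence that
agrees with $\tilde y$ on $(-\infty,l]$ and with $\tilde y'$ on $[l,\infty)$.
Hence a word of length $2l+1$ beginning in $\Sigma_-$ is synchronizing.
Symmetrically, so is one ending in $\Sigma_+$. Put $k=2k_0+2l+1$. In a word
of length $k$ not in $\Sigma_0^k$, either one of the $2l+1$ central symbols
is not in $\Sigma_0$, or the run of symbols of $\Sigma_0$ containing them is
preceded by a symbol of $\Sigma_-$ or followed by one of $\Sigma_+$. This
proves the claim.

Pass to the $k$-block presentations, and let $\Gamma$ be the set of blocks
in $\Sigma_0^k$. Every other symbol is synchronizing. By irreducibility, each
subshift is the closure of the free concatenations, with overlapping end
symbols, of its words $awa'$ with $a,a'\notin\Gamma$ and $w\in\Gamma^*$.
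The words with $w$ nonempty are the same for both subshifts, and there are
infinitely many since $\partial X\neq\emptyset$. Keep those for which $a$
occurs infinitely often as first symbol and $a'$ as last symbol. Only
finitely many words are not kept.

Let $O$ be the set of last symbols and $I=\{i_a\}$ a copy of the set of
first symbols of the kept words, and let $\LL$ consist of the words $i_awa'$.
For each subshift let $W$ be its set of symbols outside $\Gamma$. Draw an
edge $a\to i_a$ for each $i_a\in I$, and an edge $a\to a'$ for each word
$awa'$ that is not kept. This defines irreducible frames $A,A'$. A bounded
window decides whether a word is kept. Hence the two subshifts differ from
$X(\LL,A)$ and $X(\LL,A')$ by conjugacies, contractions and their inverses,
which leave the interiors $w$ of the kept words unchanged. A conjugacy
extending $\varphi$ maps each kept word to the same word at the same
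position, so that the last assertion holds.
\end{proof}

Taking $\varphi$ to be the identity, we see that every synchronizing
subshift not of finite type is flow equivalent to some $X(\LL,A)$.

\section{The invariance of $G(A)$ and $\Delta_A$}

In this section we show that $A\approx A'$ forces the invariants to agree.
For each $v\in I\cup O$ add to $A$ a vertex $\hat v$ with a loop
$\lambda_v$. Add also an edge $\hat o\to o$ named $o$ for each $o\in O$, and
an edge $i\to\hat\imath$ named $i$ for each $i\in I$. We denote by
$\Omega(A)$ the edge shift of the resulting graph.

\begin{lem}
Let $A,A'$ be connected frames. If a flow equivalence $h$ from $X(\LL,A)$ to
$X(\LL,A')$ fixes every gap, then there is a flow equivalence from
$\Omega(A)$ to $\Omega(A')$ that preserves each fixed point
$\lambda_v^\infty$.
\end{lem}
\begin{proof}
For each $i$ choose a right-infinite sequence $z_i$ over $\Gamma$ such that
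every prefix of $iz_i$ begins a gap. For each $o$ choose a left-infinite
sequence $z_o$ such that every suffix of $z_oo$ ends a gap. Let
$P(A)\subset S\Omega(A)$ be the compact set of tilings whose origin lies in
a closed tile not labeled by any $\lambda_v$. Replacing each infinite tail of
loops $\lambda_v$ by $z_v$ embeds $P(A)$ into $SX(\LL,A)$.

By continuity, $h$ and $h^{-1}$ map every maximal run of symbols of $\Gamma$,
finite or not, isometrically onto the same run, with the same entrance and
exit when these exist. Hence $h$ restricts to a homeomorphism
$P(A)\to P(A')$. It preserves the oriented arcs and the symbols of $I\cup O$
at their ends. Extend it isometrically along the tails of loops, and by the
identity on the orbits of the points $\lambda_v^\infty$.
\end{proof}

\begin{lem}
Let $A,A'$ be connected frames. If a flow equivalence from $\Omega(A)$ to
$\Omega(A')$ preserves each $\lambda_v^\infty$, then $A$ and $A'$ have the
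same invariant.
\end{lem}
\begin{proof}
Let $\varphi:C\to D$ be a corresponding conjugacy of sections, and let $r$
be as in Lemma 2.1. A {\it ray} is a set $\{y\mid y_j=x_j,\ j\le n\}$ such
that the terminal vertex of the edge $x_n$ is none of the $\hat o$. A
{\it beam} is a finite union of rays. The rays generate a topology on the
complement of the points $\lambda_o^\infty$, and the beams are its compact
open sets. The local rules of $\varphi^{\pm1}$ show that $\varphi$ is a
homeomorphism for this topology. Define the class $[U]\in G(A)$ of a beam by
cutting it into rays and adding the classes of their terminal vertices, where
$[\hat\imath]=[i]$. By (1.1) the class is well defined, additive and shift
invariant.

Cut a beam $U$ into rays $U_j$ with $\sigma^{n_j}U_j\subset C$ for some
$n_j$, and put
$$
\theta(U)=\sum_j[\varphi\sigma^{n_j}U_j]\in G(A').
$$
As $\varphi$ intertwines the return maps, $\theta(U)$ does not depend on the
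choices, and it is additive and shift invariant. Let $U,U'$ be rays that end
at the same vertex at time $0$. Cut both according to the next $n$ edges.
For large $n$, each continuation determines a visit to $C$ at a time in
$(r,n-r]$. Shift the two corresponding pieces to this time. By Lemma 2.1,
their images each have a single past and they have the same set of futures,
so they have the same class. Thus $\theta(U)=\theta(U')$. Since every vertex
of $W\sqcup I$ ends a ray, $\theta$ defines a homomorphism $G(A)\to G(A')$.
Its inverse is obtained from $\varphi^{-1}$.

The mark $[i]$ is the class of any one-point beam that is forward asymptotic
to $\lambda_i^\infty$. Consider next the beams that consist of exactly one
point of each nonfixed orbit backward asymptotic to $\lambda_o^\infty$. By
compactness, any two of them differ by cutting into finitely many pieces and
shifting. The ray ending with the edge $o$ is one of them, so their class is
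$[o]$. Both descriptions are preserved by $\varphi$. Hence $\theta$
preserves the marks.

Let $F$ be a nonnegative integer matrix, and let $X_F(A)$ be the edge shift
of $A$ with $F(i,o)$ further edges from $i$ to $o$. Its Parry--Sullivan
number is $\Delta_A(F)$. Expand every further edge $e:i\to o$ to the word
$i\lambda_i^n\,e\,\lambda_o^no$, with $n$ large. The symbols $e$ cut each
point of the expanded shift into segments of points of $\Omega(A)$. Apply the
local rule of $\varphi$ to each segment, reading loops beyond its ends. Near
$\lambda_v^\infty$ this rule replaces each $\lambda_v$ by $\lambda_v$.
The result is therefore a point of $X_F(A')$ expanded in the same way,
except that each exponent $n$ is changed by a bounded amount that is
determined by the nearby symbols. The local rule of $\varphi^{-1}$ reverses
the operation. Hence $X_F(A)$ and $X_F(A')$ are flow equivalent, and
$\Delta_A(F)=\Delta_{A'}(F)$. As $F$ is arbitrary, the polynomials coincide.
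\end{proof}

If $A\approx A'$, we absorb the gaps that are not fixed, together with enough
others to make both frames connected. Lemmas 2.2, 3.1 and 3.2 then give

\begin{prop}
Irreducible frames $A,A'$ with $A\approx A'$ have the same invariant.
\end{prop}

\section{Positive frames and the classification}

Let $M_A$ be the matrix obtained from $A$ by subtracting $1$ from the entries
$(p,p)$, $p\in W$. We consider three moves on frames.
\begin{itemize}
\item[(R)] If $p\ne q$ are in $W$ and $A(p,q)>0$, add row $q$ of $M_A$ to
row $p$.
\item[(C)] If $p\in S$, $q\neq p$ and $A(p,q)>0$, add column $p$ of $M_A$ to
column $q$.
\item[(S)] Subdivide an edge by a new vertex, which is put in $S$.
\end{itemize}
Fix an edge $e:p\to q$. The move (R) contracts the words $ee'$ with $e'$
leaving $q$. The move (C) contracts the words $e'e$ with $e'$ entering $p$;
here we use that no gap ends at $p$. The move (S) is the inverse of a
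contraction. Hence each move leads from $A$ to a frame $A'\approx A$.

We call integer $W\times(W\sqcup I)$ matrices {\it equivalent}, and write
$M\sim M'$, if they are related by the following operations and their
inverses: adding a row to another row, adding a column indexed by $S$ to
another column, renaming $S$, and passing to $M\oplus(-1)$ with a new index
in $S$. The quotient $G(M)$ of $\Z^{W\sqcup I}$ by the rows, its marks, and
the polynomial $\Delta_M=\det(-M_{WW}-M_{WI}F)$ are preserved by equivalence.
For $M=M_A$ they are $G(A)$ and $\Delta_A$. The three moves replace $M_A$ by
equivalent matrices.

A frame is {\it positive} if all entries of $M_A$ are positive and
$M_A(r,r)=1$ for a distinguished vertex $r\in S$. Listing $r$ last, we can
then write uniquely
\begin{equation}
M_A=M[u,v]:=\begin{bmatrix}M+vu&v\\ u&1\end{bmatrix}
\end{equation}
with a positive row $u$, a positive column $v$ and an integer matrix $M$.
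We call $M$ the {\it reduction} of $A$. Every integer matrix is a reduction,
since we may take $u$ large. Note that $M[u,v]\sim M\oplus(1)$. Hence $A$
has the marked group $G(M)$ and the polynomial $-\Delta_M$.

\begin{lem}
Let $A$ be irreducible. After subdividing one edge and absorbing any
sufficiently large finite set of gaps, we can carry $A$ to a positive frame
by moves.
\end{lem}
\begin{proof}
Choose $i,o$ with infinitely many gaps from $i$ to $o$, and subdivide an edge
ending at $i$ by a vertex $p$. After absorbing gaps, the frame is connected
and $p$ has as many edges to $o$ as we wish. Take a simple path
$o=q_0\to q_1\to\dots\to q_l=p$; its length is at most $|W|$. For
$j=0,\dots,l-1$ in turn, apply (R) to half of the edges from $p$ to $q_j$.
Then $p$ has at least two loops, and no positive entry of $A$ has become zero.

Now (C) increases any positive entry $A(p,q)$, $q\ne p$, and decreases no
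entry. If $q\in W$, a subsequent move (R) gives $p$ an edge to every
successor of $q$. In this way row $p$ of $M_A$ becomes positive. If row $q$
is positive and $q'\neq q$ has an edge to $q$, two moves (R) make row $q'$
positive. So we can make all of $M_A$ positive, with $M_A(p,p)\ge2$.
Finally, subdivide a loop at $p$ by a vertex $r$. Add column $p$ twice to
column $r$ and once to every other column. The resulting frame is positive.
\end{proof}

\begin{lem}
Positive frames with equivalent reductions are related by moves and their
inverses.
\end{lem}
\begin{proof}
Adding row $r$ to row $p$ in (4.1) increases $v_p$ by one. Adding column $r$
to column $q$ increases $u_q$ by one. Both are moves, and neither changes $M$.
Hence any two positive frames with the same reduction are related, and we may
take $u,v$ as large as we wish.

Since all entries of (4.1) are positive, each row or column addition allowed
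for $M$ is a move on $M[u,v]$. It gives a positive frame whose reduction is
the result of the same operation on $M$.

It remains to treat $M\oplus(-1)$. Let $q\ne r$ be in $W$ and assume
$u_q\geq 2$. Subdivide an edge $r\to q$ by a vertex $s$. If we use row $r$ to
clear column $r$ of the new matrix, the other rows become
$$
M_p+v_p(\mathbf e_q-\mathbf e_s)\quad(p\ne r,s),
\qquad \mathbf e_q-\mathbf e_s,
$$
where $M_p$ is row $p$ of $M$ and the $\mathbf e_q$ are the standard basis
vectors. These rows form a matrix equivalent to $M\oplus(-1)$. Now add row
$q$ to row $s$ by (R). Then row $r$ and column $r$ are positive. Adding row
$r$ sufficiently often to the other rows gives a positive frame whose
reduction is equivalent to $M\oplus(-1)$.
\end{proof}

We need the algebraic step in a slightly more general form. For an abelian
group $H$, a {\it matrix over $H$} is a homomorphism
$\rho:\Z^{W}\to H\oplus\Z^S$. Its rows are the images of the basis vectors.
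Equivalence is defined as before, where a column operation is composition
with an automorphism $\mathbf e_s\mapsto\mathbf e_s+x$,
$x\in H\oplus\Z^{S\setminus\{s\}}$, that fixes $H$ and the other basis
vectors. The earlier case is $H=\Z^{O\sqcup I}$.

\begin{lem}
Let $\rho,\rho'$ be matrices over $H$, and assume that $H$ is torsion free or
$\rho$ is injective. Suppose that an isomorphism
$\theta:\Coker\rho\to\Coker\rho'$ commutes with the maps from $H$. Then
$\rho\sim\rho'$ or $\rho\sim\rho'\oplus(1)$. If $\rho$ is not injective, both
relations hold.
\end{lem}
\begin{proof}
Take the index sets $S,S'$ disjoint. Let
$\pi:H\oplus\Z^S\oplus\Z^{S'}\to\Coker\rho'$ be induced by $\theta$ on
$H\oplus\Z^S$ and by the quotient map on $H\oplus\Z^{S'}$. For $s'\in S'$
choose $x_{s'}\in H\oplus\Z^S$ with $\pi(x_{s'})=\pi(\mathbf e_{s'})$. Add to
$\rho$ a summand $(-1)$ for each $s'$, and apply
$\mathbf e_{s'}\mapsto\mathbf e_{s'}-x_{s'}$. We obtain $\rho_1\sim\rho$ with
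image $\Ker\pi$. Symmetrically we obtain $\rho_1'\sim\rho'$ with the same
domain and the same image.

This image is free by our assumption, so both surjections split and
$\rho_1=\rho_1'U$ for an invertible integer matrix $U$. If $\det U=1$, then
$U$ is a product of elementary matrices and $\rho\sim\rho'$. If $\det U=-1$,
then
$$
\rho_1\oplus(-1)=(\rho_1'\oplus(1))(U\oplus(-1))
$$
gives $\rho\sim\rho'\oplus(1)$. If $\rho$ is not injective, the kernel of
$\rho_1$ is a nonzero direct summand, and either sign of $\det U$ can be
arranged.
\end{proof}

\begin{lem}
One has $\Delta_M\neq0$ if and only if $G(M)$ has rank $|I|$ and the marks
span $G(M)\otimes\Q$. If $\Delta_M=0$, then $M\sim M\oplus(1)$.
\end{lem}
\begin{proof}
The rank of $G(M)$ is at least $|I|$, with equality exactly when the rows are
independent. For rational $F$, we have $\Delta_M(F)\ne0$ if and only if the
$|I|$ elements $[i]-\sum_oF(i,o)[o]$ span $G(M)\otimes\Q$. Hence the condition
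is necessary. Assume that it holds, and let $\alpha:\Q^I\to G(M)\otimes\Q$ be
given by the marks. The image of $\alpha$ has a complement inside the span of
the $[o]$, of the same dimension as $\Ker\alpha$. Let $\beta$ map
$\Ker\alpha$ isomorphically onto this complement and vanish on a complement
of $\Ker\alpha$. Then $\alpha-\beta$ is onto, so that $\Delta_M\ne0$.

Suppose that $\Delta_M=0$. If the rows are dependent, apply Lemma 4.3 with
$\rho=\rho'=M$. Otherwise there is a surjection $\chi:G(M)\to\Z$ that kills
the marks. The vector $(\chi[s])_{s\in S}$ is primitive. After adding a
summand $(-1)$ and performing column operations within $S$, we may assume that
it is a basis vector $\mathbf e_s$. Then column $s$ of $M$ is zero. Changing
the signs of this column and of the last column of $M\oplus(-1)$ is a product
of elementary operations, and it gives $M\oplus(1)$.
\end{proof}

We thus arrive at

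\begin{thm}
Let $A,A'$ be irreducible frames for a gap system $\LL$. Then $A\approx A'$
if and only if $A$ and $A'$ have the same invariant.
\end{thm}
\begin{proof}
One implication is Proposition 3.3. Suppose that the invariants agree. By
Lemmas 2.2 and 4.1 we may assume that both frames are positive. Their
reductions $M,M'$ have isomorphic marked groups, and $\Delta_M=\Delta_{M'}$.
By Lemma 4.3, $M\sim M'$ or $M\sim M'\oplus(1)$. In the second case
$\Delta_M=-\Delta_{M'}$, so both polynomials vanish and Lemma 4.4 gives
$M\sim M'$ again. Lemma 4.2 completes the proof.
\end{proof}

\begin{cor}
The marked groups of the irreducible frames for $\LL$ are exactly the
finitely generated abelian groups of rank at least $|I|$, with arbitrary
marks. A marked group belongs to exactly two $\approx$-classes if its rank is
$|I|$ and the marks generate a subgroup of finite index. Otherwise it belongs
to exactly one.
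\end{cor}
\begin{proof}
Extend the marks of such a group $G$ to a surjection
$\Z^{O\sqcup S\sqcup I}\to G$. Its kernel has rank at most $|W|$, so it is
generated by the rows of some $M$. The positive frames with reductions $M$
and $M\oplus(1)$ have the marked group $G$ and opposite polynomials. By
Lemma 4.3 no other polynomial occurs. Now apply Lemma 4.4 and Theorem 4.5.
\end{proof}

The {\it Cuntz splice} $A_-$ of $A$ at $p\in W$ has two new vertices
$s_1,s_2$, a loop at each of them, and one edge in each direction between $p$
and $s_1$ and between $s_1$ and $s_2$. One has
$$
M_{A_-}\sim M_A\oplus\begin{bmatrix}0&1\\1&0\end{bmatrix}\sim M_A\oplus(1).
$$
Hence the splice exchanges the two classes in Corollary 4.6.

\begin{thm}
Let $X,Y$ be synchronizing subshifts that are not of finite type. They are
flow equivalent if and only if there are sections $X_C,Y_D$ and a local
isomorphism $\varphi$ from $X_C$ to $Y_D$ for which some pair of frames given
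by Proposition 2.3 has the same invariant. In this case there is a flow
equivalence that agrees with $\varphi$ on $\partial X_C$.
\end{thm}
\begin{proof}
If $X$ and $Y$ are flow equivalent, take for $\varphi$ a conjugacy of sections
and apply Propositions 2.3 and 3.3. Conversely, Theorem 4.5 gives a flow
equivalence from $X(\LL,A)$ to $X(\LL,A')$ that is the identity on the points
in $\Gamma^{\Z}$. Proposition 2.3 transfers it to $X$ and $Y$.
\end{proof}

\section{The K-theory for the Fischer cover}

We now allow a flow equivalence to change the beginnings of the gaps. For
$i\in I$ and $w\in\Gamma^*$, we call $\xi=\{w'\mid iww'\in\LL\}$ a {\it state}
if it is nonempty, and we say that it occurs at depth $|w|$. Put
$\xi\gamma=\{w'\mid\gamma w'\in\xi\}$ for $\gamma\in\Gamma$. Let $H(\LL)$ be
the abelian group generated by the exits and the states, subject to
\begin{equation}
\xi=\sum_{\gamma\in\Gamma}\xi\gamma+\sum_{o\in O\cap\xi}o,
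\end{equation}
where empty sets are omitted. Sending each entrance to its state at depth $0$
turns $M_A$ into a matrix $\rho_A:\Z^W\to H(\LL)\oplus\Z^S$ over $H(\LL)$.

Let $A$ be irreducible. The right Fischer cover of $X(\LL,A)$ is the graph
$E_A$ whose vertices are the follower sets of synchronizing words, with one
edge for each admissible next symbol. Its vertices are the elements of
$W\sqcup I$ and the states. For a row-finite graph $E$ without sinks,
$K_0(C^*(E))$ and $K_1(C^*(E))$ are the cokernel and the kernel of the map
$q\mapsto q-\sum_{q'}E(q,q')q'$ on the free abelian group on the vertices
(\cite{RS}). Hence
$$
K_0(C^*(E_A))=\Coker\rho_A,
$$
and $\rho_A$ is injective if $K_1(C^*(E_A))=0$.

\begin{lem}
Absorbing finitely many gaps changes neither $H(\LL)$ nor $\rho_A$.
\end{lem}
\begin{proof}
Let $n$ exceed the lengths of the absorbed gaps. The states that occur only
at depths less than $n$ are finite in number and lie on no cycle of the maps
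$\xi\mapsto\xi\gamma$. They can therefore be eliminated by their own
relations (5.1). The remaining presentation is the same for $\LL$ and
$\LL_0$. Applying (5.1) $n$ times, we see that the classes of an entrance $i$
for $\LL$ and for $\LL_0$ differ by $\sum_oF_0(i,o)o$. Hence
$\rho_{A_0}=\rho_A$.
\end{proof}

\begin{prop}
Let $A,A'$ be irreducible. If $\rho_A\sim\rho_{A'}$ over $H(\LL)$, then
$X(\LL,A)$ and $X(\LL,A')$ are flow equivalent.
\end{prop}
\begin{proof}
By Lemmas 4.1 and 5.1 we may assume that the frames are positive, with
reductions $M,M'$. Then $M\oplus(1)\sim M'\oplus(1)$ over $H(\LL)$. Since
$(1)\oplus(1)$ is equivalent to $(-1)\oplus(-1)$, we get $M\sim M'$ over
$H(\LL)$.

For each state $\xi$ introduce an entrance $i_\xi$ with the gaps $i_\xi w'$,
$w'\in\xi$. An entrance that receives no edge does not affect the subshift.
A new entrance may have only finitely many gaps, but Lemma 4.2 does not
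depend on the number of gaps. Let $e$ be an edge from $p$ to an entrance $i$
with state $\xi$. Replace it by an edge $e_\gamma:p\to i_{\xi\gamma}$ for each
nonempty $\xi\gamma$ and an edge $e_o:p\to o$ for each $o\in O\cap\xi$. This
move, which we call (P), adds to row $p$ the vector
$$
\kappa_i=\sum_\gamma\mathbf e_{i_{\xi\gamma}}
+\sum_{o\in O\cap\xi}\mathbf e_o-\mathbf e_i.
$$
It is a flow equivalence, because contracting the words $ei\gamma$ and $eio$
in the old subshift and the words $e_\gamma i_{\xi\gamma}$ in the new one
gives the same result. The group $H(\LL)$ is the quotient of the free abelian
group on all exits and entrances by the $\kappa_i$. Hence $M$ and $M'$ are
related by finitely many operations of Section 4 and additions of
$\pm\kappa_i$ to rows. These involve only finitely many entrances.

In a positive frame $M[u,v]$ with $u_i\ge2$, apply (P) to row $r$, and then
add row $r$ sufficiently often to the other rows. We obtain a positive frame
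that includes the entrances $i_{\xi\gamma}$ and has the reduction
$M-v\kappa_i$. By repeating this in both frames, we make them positive over a
common finite set of entrances that contains all those involved above. In a
positive frame with large entries, (P) applied to a row $p\neq r$ adds
$\kappa_i$ to row $p$ of the reduction. Together with Lemma 4.2, this realizes
all the required operations by flow equivalences.
\end{proof}

Since $\rho_{A'_-}\sim\rho_{A'}\oplus(1)$, Lemma 4.3 and Proposition 5.2 yield

\begin{thm}
Let $A,A'$ be irreducible frames for $\LL$, and assume that $H(\LL)$ is
torsion free or $K_1(C^*(E_A))=0$. If an isomorphism
$K_0(C^*(E_A))\to K_0(C^*(E_{A'}))$ preserves the classes of the exits and of
the states, then $X(\LL,A)$ is flow equivalent to $X(\LL,A')$ or to
$X(\LL,A'_-)$.
\end{thm}

\section{Flow equivalence classes of the subshifts with the gaps of $Z_N$}

The subshift $Z_N$ of \cite{Ma3} has the alphabet
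$\{b,c,\alpha_1,\dots,\alpha_N\}$ and the forbidden words
$\alpha_jb^mc^k\alpha_l$ with $m\ne k$. Put $I=\{i_1,i_2\}$, $O=\{o_1,o_2\}$
and
$$
\LL_Z=\{\,i_jb^mc^ko_l\mid m,k\ge0,\ \text{and } m=k\text{ if }j=l=1\,\}.
$$
Let $A_N$ be the frame with $S=\emptyset$, $N$ edges $o_1\to i_1$ and one edge
$o_2\to i_2$. Contract the word $cb$ in $Z_N$, and the words $o_je\,i_j$ in
$X(\LL_Z,A_N)$. The results coincide, so $Z_N$ is flow equivalent to
$X(\LL_Z,A_N)$.

Let $A$ be any irreducible frame for $\LL_Z$. Let $M_A^\circ$ be the square
matrix obtained from $M_A$ by deleting the columns $o_1,o_2$ and putting the
columns $i_1,i_2$ in their places. We set
$$
B(A)=\Coker M_A^\circ=G(A)/\langle[o_1],[o_2]\rangle,\qquad
\delta(A)=\det(-M_A^\circ).
$$
Then $\Delta_A(F)-\delta(A)\det F$ has degree at most one. We have
$B(A_N)=\Z/N\Z$ and $\delta(A_N)=N$.

The states of $\LL_Z$ are
$$
d=c^*o_2,\quad t_m=d\cup\{c^mo_1\},\quad g=c^*O,\quad f=b^*c^*O,
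$$
and the states $s_m$ that follow $i_1b^m$, where $m\geq0$. The relations
(5.1) read
\begin{gather*}
d=d+o_2,\qquad g=g+o_1+o_2,\qquad f=f+g+o_1+o_2,\\
t_0=d+o_1+o_2,\qquad t_m=t_{m-1}+o_2\quad(m\geq1),\\
s_0=s_1+d+o_1+o_2,\qquad s_m=s_{m+1}+t_{m-1}+o_2\quad(m\geq1).
\end{gather*}
Hence $o_1=o_2=g=0$, $t_m=d$ and $s_m=s_0-md$. The group $H(\LL_Z)$ is free on
$s_0,f,d$, and $\rho_A$ is $M_A^\circ$ together with a zero column for $d$.

\begin{lem}
For $X=X(\LL_Z,A)$ one has $K_0(\OO_X)\cong B(A)\oplus\Z$, and $K_1(\OO_X)$ is
free of the same rank as $B(A)$.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the ring of integer valued functions on the one-sided
subshift that is generated by the characteristic functions of the follower
sets of words. Put $(\lambda\psi)(x)=\sum_a\psi(ax)$, summed over the symbols
$a$ with $ax$ admissible. By \cite{Ma1} (cf.\ \cite[(1.3)]{Ma3}), the groups
$K_0(\OO_X)$ and $K_1(\OO_X)$ are the cokernel and the kernel of $1-\lambda$
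on $\mathcal A$.

The follower set of a nonempty word is that of a vertex of $E_A$. For $b^m$
this vertex is $f$, and for $b^mc^k$ with $k\ge1$ it is $g$. The whole space
is the disjoint union of the sets of $f$ and of the vertices in $W\sqcup I$.
Intersections produce just one further nonempty set, namely
$s_\infty=s_m\cap s_{m'}$, $m\neq m'$. The characteristic functions of all
these sets are linearly independent. For those contained in $f$, this is seen
by evaluating successively at sequences beginning with $bo_1$,
$bc^{m+1}o_1$, $bo_2$, $c^ko_1$ for large $k$, $c^mo_1$ and $o_2$. Thus they
form a basis of $\mathcal A$.

The relations given by $1-\lambda$ are those of $E_A$ together with
$s_\infty=s_\infty+d+o_2$. Each relation that does not belong to a vertex of
$W$ eliminates one generator. What remains is the matrix $M_A^\circ$ and the
free generator $s_\infty$.
\end{proof}

For $A=A_N$ this recovers the K-groups computed in \cite{Ma3}.

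\begin{lem}
If $B(A)\cong B(A')$ and $\delta(A)=\delta(A')$, then $X(\LL_Z,A)$ and
$X(\LL_Z,A')$ are flow equivalent.
\end{lem}
\begin{proof}
Absorb the gaps with $m+k<n$, for a large $n$, and make both frames positive.
This preserves $B$ and $\delta$. By Proposition 5.2, the flow equivalence
class of a positive frame does not depend on the columns $o_1,o_2$ of its
reduction $M$.

There are two further moves. Let $e$ be an edge from $o_2$ to $q\in S$.
Replace each word $b^{n+1}o_2e$ by $b^no_2e$, and contract each word
$e'i_jb^no_2e$, where $e'$ ends at $i_j$, to a new edge ending at $q$. This is
a flow equivalence onto a subshift with the same gap system. Its frame is
obtained by adding both columns $i_1,i_2$ to column $q$. The same construction
with $o_1$ adds only column $i_2$ to column $q$, since $i_1b^mo_1$ is not a
gap for $m>0$. In a positive frame these moves are available for every
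$q\in S$, and for $q\ne r$ they act in the same way on the reduction.

Together with Lemma 4.2, we can therefore add summands $(-1)$ to $M^\circ$
and multiply it on either side by integer matrices of determinant one. By the
Smith normal form, these operations connect any two square matrices $M^\circ$
with isomorphic cokernels and the same value of $\det(-M^\circ)$.
\end{proof}

\begin{lem}
If $X=X(\LL_Z,A)$ and $X'=X(\LL_Z,A')$ are flow equivalent, then
$\delta(A)=\delta(A')$.
\end{lem}
\begin{proof}
The words of $X$ that are not synchronizing are exactly the words $b^mc^k$.
Hence $b^\infty$ and $c^\infty$ are the only periodic points in $\partial X$,
and the same holds for $X'$. By Lemma 2.1, a conjugacy
$\varphi:X_C\to X'_D$ permutes these two points. For $x\in C$ let $\tau(x)$ be
the return time of $\varphi(x)$ to $D$, and put $\tau=0$ outside $C$. Then
$\tau(b^\infty)=\tau(c^\infty)=1$, and the sum $\tau(\omega)$ over a periodic
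orbit $\omega$ is the period of its image. Put
$$
P_{X,\tau}(z)=\prod_{\omega\ne b^\infty,c^\infty}(1-z^{\tau(\omega)}),
$$
so that $P_{X,\tau}=P_{X',1}$. We have
$$
P_{X,1}(z)=\det(1-zA_{WW}-zA_{WI}F(z)),
$$
where $F(z)$ is the matrix of generating functions of the gaps. Its
$(i_1,o_1)$-entry is $z^2/(1-z^2)$ and its other entries are $z^2/(1-z)^2$.
It follows that
\begin{equation}
\lim_{z\to1}(1-z)^4P_{X,1}(z)=-\delta(A).
\end{equation}
It remains to show that $P_{X,\tau}$ gives the same limit as $P_{X,1}$.

After composing with a power of $\sigma$, we may assume that $\tau$ depends
only on $x_{[-n,0]}$, with $n\geq1$. Add to the frame four vertices $s,f,d,g$
and the following labeled edges:
\begin{itemize}
\item $i_1\to s$ and $i_2\to f$, labeled $i_1$ and $i_2$;
\item loops labeled $b$ at $s,f$ and loops labeled $c$ at $d,g$;
\item $s\to d$ and $f\to g$, labeled $c$;
\item edges labeled $o_2$ from $s,f,d,g$ to $o_2$, and edges labeled $o_1$
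from $f,g$ to $o_1$;
\item a separate path from $i_1$ to $o_1$ for each gap $i_1b^kc^ko_1$ with
$k\le n$.
\end{itemize}
This finite graph presents every gap exactly once, except that the gaps
$i_1b^kc^ko_1$ with $k>n$ are missing. Pass to the graph whose vertices are
the paths of length $n$, and give each edge the weight $z^\tau$. The four
loops lift to four loops of weight $z$. Let $s^*$ and $g^*$ be the vertices of
the lifts of the loops at $s$ and $g$, and let $y$ be the vertex reached from
$g^*$ by $o_1$.

A missing gap arrives at $s^*$ after $i_1b^n$, and is to continue from $y$
after the word $b^{k-n}c^ko_1$. The total weight of these words over $k>n$ is
$z^a/(1-z^2)$ for some $a\geq0$. Add an edge $s^*\to y$ of weight
$$
(1-z)\frac{z^a}{1-z^2}=\frac{z^a}{1+z},
$$
where the factor $1-z$ cancels the sum over the loops at $s^*$. Let
$T_\tau(z)$ be the resulting weighted adjacency matrix. After the four loops
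are summed out, every gap occurs once with its correct weight. The usual
expansion of a determinant over primitive cycles gives
$$
\det(1-T_\tau(z))=(1-z)^4P_{X,\tau}(z).
$$
The same construction with the same $n$ applies to the constant function $1$.
Both matrices are continuous at $z=1$, and $T_\tau(1)=T_1(1)$. Hence the two
limits agree. By (6.1) for $X$ and for $X'$, we get $\delta(A)=\delta(A')$.
\end{proof}

The group $K_0(\OO_X)$ is an invariant of flow equivalence by \cite{Ma2}, and
by Lemma 6.1 it determines the finitely generated group $B(A)$. The three
lemmas therefore prove

\begin{thm}
Let $A,A'$ be irreducible frames for $\LL_Z$. The subshifts $X=X(\LL_Z,A)$ and
$X'=X(\LL_Z,A')$ are flow equivalent if and only if
$K_0(\OO_X)\cong K_0(\OO_{X'})$ and $\delta(A)=\delta(A')$.
\end{thm}

The number $|\delta(A)|$ is the order of $B(A)$ if this group is finite, and
it is zero otherwise. Every integer matrix is the reduction of a positive
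frame, and the Cuntz splice changes the sign of $\delta$. Hence we have

\begin{cor}
Let $B$ be a finitely generated abelian group. Among the subshifts
$X(\LL_Z,A)$ with $A$ irreducible, those with $K_0$-group $B\oplus\Z$ form
exactly two flow equivalence classes if $B$ is finite, and exactly one if $B$
is infinite. In particular, $X(\LL_Z,(A_N)_-)$ has the same K-groups as $Z_N$
but is not flow equivalent to $Z_N$.
\end{cor}

\end{document}
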